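\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\hH}{\mathbb{H}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Boundary $n$-point connectivities of conformal loop ensembles}
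\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the boundary $n$-point connectivities of $\CLE_\kappa$ for every $n$, every connection pattern and every $\kappa\in(4,8)$. Each one is an explicit constant times a fused pure partition function of multiple SLE. It satisfies $n$ third-order BPZ equations and is given by Coulomb gas integrals. This extends the four-point theorem of Cai (2026) and fixes its normalization. At $\kappa=6$, the same functions are the scaling limits of the boundary connection probabilities of critical percolation. We also identify the ordered boundary Green's functions of chordal $\SLE_\kappa$, $\kappa\in(0,8)$, with the functions predicted by Jokela, J\"arvinen and Kyt\"ol\"a (2016).
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $\kappa\in(4,8)$, the loops of the conformal loop ensemble $\CLE_\kappa$ \cite{She} touch the boundary of their domain. They are the continuum model for the cluster boundaries of critical FK-$q$ percolation with free boundary conditions, where $\sqrt q=-2\cos(4\pi/\kappa)$. The boundary connectivities of the model record which of $n$ given boundary points lie on a common loop.

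For $n\le3$, M\"obius covariance determines these functions up to constants. The case $n=4$ was recently solved by Cai \cite{Cai}, confirming predictions of Gori and Viti \cite{GV1,GV2}. There the three connectivities are shown to solve a third-order ODE in the cross-ratio, and each solution is singled out by its behavior at the endpoints. This argument needs a single cross-ratio, and we know of no formula for $n\ge5$. It is remarked in \cite{Cai} that one might instead shrink the wired arcs in the conjectural connection probabilities of multichordal CLE \cite{FLPW,AMY}. Whether this recovers even the four-point formulas is left open there.

In this paper, we solve the problem for all $n$. The answer is the one that shrinking arcs suggests, but the proof does not use the multichordal conjecture. Throughout, we set
\begin{equation}\label{eq:constants}
b=\frac{6-\kappa}{2\kappa},\qquad h=\frac8\kappa-1,\qquad \fn=-2\cos\frac{4\pi}{\kappa},\qquad
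K=\frac{\Gamma(\frac4\kappa)\Gamma(\frac{12}\kappa-1)}{\Gamma(\frac8\kappa)\Gamma(\frac8\kappa-1)}.
\end{equation}
Let $\X_m=\{x\in\R^m:x_1<\dots<x_m\}$, and let $\LP_N$ be the set of link patterns (planar pairings) of $\{1,\dots,2N\}$. For $\alpha\in\LP_N$, let $Z_\alpha:\X_{2N}\to(0,\infty)$ be the pure partition function of multiple $\SLE_\kappa$; see Section~\ref{sec:ppf}.

The connection patterns are indexed by the set $\cP_n$ of non-crossing partitions of $\{1,\dots,n\}$ without singletons. For $\pi\in\cP_n$, define $\alpha(\pi)\in\LP_n$ by letting each block $\{i_1<\dots<i_k\}$ contribute the links
\[
\{2i_1,2i_2-1\},\ \dots,\ \{2i_{k-1},2i_k-1\},\ \{2i_1-1,2i_k\}.
\]
Our formulas are stated in terms of the \emph{fused partition function}
\begin{equation}\label{eq:fused}
\wh Z_\pi(x_1,\dots,x_n)=\lim_{\eps\downarrow0}\eps^{-2n/\kappa}Z_{\alpha(\pi)}(x_1,x_1+\eps,\dots,x_n,x_n+\eps).
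\end{equation}
The limit exists by Proposition~\ref{prop:fusion} and is computed in Theorem~\ref{thm:explicit}.

\subsection{Boundary $n$-point connectivities of Bernoulli percolation}

Let $\P^\delta$ be critical site percolation on the triangular lattice of mesh $\delta$ in the upper half-plane $\hH$. For $x\in\X_n$, let $x_i^\delta$ be a boundary vertex nearest to $x_i$. Let $\mathcal C_\pi$ be the event that $x_i^\delta$ and $x_j^\delta$ are joined by an open path exactly when $i$ and $j$ are in the same block of $\pi$.

\begin{theorem}\label{thm:perc}
Let $\kappa=6$. There is $C\in(0,\infty)$ such that for all $n\ge2$, $\pi\in\cP_n$ and $x\in\X_n$,
\[
\lim_{\delta\to0}\delta^{-n/3}\,\P^\delta[\mathcal C_\pi]=C^n\,\wh Z_\pi(x).
\]
\end{theorem}

For $n=4$, these limits were shown to exist in \cite{CF} and were evaluated in \cite[Theorem 1.1]{Cai}.

\subsection{Boundary $n$-point connectivities of CLE}

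Let $\kappa\in(4,8)$ and consider a $\CLE_\kappa$ in $\hH$. For a loop or curve $\ell$, let $\nu_\ell$ be the Minkowski content measure of $\ell\cap\R$, normalized as in \cite{Cai}:
\[
\nu_\ell(J)=\lim_{r\to0}r^{-h}\,\mathrm{Leb}\{x\in J:\mathrm{dist}(x,\ell\cap\R)<r\}.
\]
For $\pi\in\cP_n$, the connectivity $G^\pi$ is defined on $\X_n$ by
\begin{equation}\label{eq:defG}
G^\pi(x)\,dx_1\cdots dx_n=\E\Big[\sum_{(\ell_B)_{B\in\pi}}\ \prod_{B\in\pi}\prod_{i\in B}\nu_{\ell_B}(dx_i)\Big],
\end{equation}
where the sum is over tuples of distinct boundary-touching loops. Write $|\pi|$ for the number of blocks. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\kappa\in(4,8)$, $n\ge2$ and $\pi\in\cP_n$, the measure \eqref{eq:defG} has the real-analytic density
\[
G^\pi=c^{\,n}\,\fn^{|\pi|}\,\wh Z_\pi,\qquad\text{where}\quad c=\frac{2^h\,\Gamma(\frac8\kappa-1)}{\Gamma(1-\frac4\kappa)\Gamma(\frac{12}\kappa-1)}.
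\]
\end{theorem}

The next theorem makes this explicit. For points $x_i$ with weights $\Delta_i$, put
\[
\cL^{(j)}_{-p}=\sum_{i\ne j}\Big(\frac{(p-1)\Delta_i}{(x_i-x_j)^p}-\frac{\partial_i}{(x_i-x_j)^{p-1}}\Big).
\]
Let $\cM=(\fn^{\,l(\alpha,\beta)})_{\alpha,\beta\in\LP_n}$ be the meander matrix, where $l(\alpha,\beta)$ counts the loops formed by $\alpha$ and the reflection of $\beta$. For $\sigma\in\cP_n$ and $\kappa>8$, define the convergent integral
\begin{equation}\label{eq:J}
J_\sigma(x)=\prod_{i<j}(x_j-x_i)^{8/\kappa}\int\prod_{r<s}(u_s-u_r)^{8/\kappa}\prod_{i,r}(u_r-x_i)^{-8/\kappa}\,du_1\cdots du_n.
\end{equation}
There is one variable $u_r$ for each link of $\alpha(\sigma)$. It runs from left to right along an arc in $\hH$ between the corresponding two points $x_i,x_j$, and the arcs are disjoint in $\hH$. The branch is specified in Section~\ref{sec:coulomb}.

\begin{theorem}\label{thm:explicit}
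Let $\kappa\in(4,8)$ and $\pi\in\cP_n$.
\begin{enumerate}
\item[(a)] With all weights equal to $h$, the function $G^\pi$ satisfies, for each $1\le j\le n$,
\begin{equation}\label{eq:third}
\Big(\partial_j^3-\frac{16}\kappa\,\cL^{(j)}_{-2}\,\partial_j+\frac{8h}\kappa\,\cL^{(j)}_{-3}\Big)G^\pi=0.
\end{equation}
\item[(b)] We have
\begin{equation}\label{eq:CG}
\wh Z_\pi(x)=\Big(\frac{\fn\,\Gamma(2-\frac8\kappa)}{\Gamma(1-\frac4\kappa)^2}\Big)^{n}\sum_{\sigma\in\cP_n}\cM^{-1}\big(\alpha(\pi),\alpha(\sigma)\big)\,J_\sigma(x).
\end{equation}
The right side is continued meromorphically in $\kappa$ from $\kappa>8$. The continuation exists and has no pole in $(4,8)$.
\end{enumerate}
\end{theorem}

For $n=4$, \eqref{eq:third} is the equation from which the ODE of \cite[Theorem 1.3]{Cai} is derived. Theorem~\ref{thm:main} contains no unknown constant, which the smallest cases illustrate.

\begin{corollary}\label{cor:small}
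We have $G^{(12)}(x_1,x_2)=c^2\fn K|x_2-x_1|^{-2h}$ and
\[
\frac{G^{(123)}(x_1,x_2,x_3)}{\sqrt{G^{(12)}(x_1,x_2)\,G^{(12)}(x_2,x_3)\,G^{(12)}(x_1,x_3)}}
=\frac{\Gamma(\frac4\kappa)\Gamma(\frac{16}\kappa-1)}{\Gamma(\frac8\kappa)\Gamma(\frac{12}\kappa-1)}\sqrt{\frac K\fn}.
\]
\end{corollary}

At $\kappa=6$ the ratio is $1.0299\ldots$, the value predicted in \cite{SKZ}.

\subsection{Boundary Green's functions of chordal SLE}

Let $\kappa\in(0,8)$ and $y\in\R$. Let $z_1,\dots,z_n\in\R\setminus\{y\}$ be distinct, and suppose that on each side of $y$ they are listed by increasing distance from $y$. These are the orders in which a curve from $y$ to $\infty$ can visit them. Write $\P^*_z$ for the law of $\SLE_\kappa(\kappa-8)$ from $y$ towards $\infty$ with force point $z$, stopped at the time $\tau$ when it hits $z$. Write $g_t$ and $W_t$ for the Loewner maps and the driving function. Following \cite{FZ,SY}, the \emph{ordered Green's function} is defined by $\vec G(y)=1$ and
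\begin{equation}\label{eq:recursion}
\vec G(y;z_1,\dots,z_n)=|z_1-y|^{-h}\,\E^*_{z_1}\Big[\prod_{j\ge2}g_\tau'(z_j)^h\cdot\vec G\big(W_\tau;g_\tau(z_2),\dots,g_\tau(z_n)\big)\Big].
\end{equation}
The integrand is zero if some $z_j$, $j\ge2$, has been swallowed. If $n\le2$, or if all points are on one side of $y$, then $\vec G$ is a constant multiple of the renormalized probability of visiting small neighborhoods of the points in order; see \cite{FZ} and \cite[Section 1.3.3]{SY}.

Replace each $z_j$ by a pair of points at distance $\eps$. Let $\alpha$ be the planar pattern whose links form the path $y,z_1,\dots,z_n,y'$, where $y'$ is a large real number.

\begin{theorem}\label{thm:sle}
For every $\kappa\in(0,8)$ and every order as above,
\[
\vec G(y;z_1,\dots,z_n)=K^{-n}\lim_{y'\to\infty}\lim_{\eps\downarrow0}|y'-y|^{2b}\eps^{-2n/\kappa}Z_\alpha .
\]
In particular, $\vec G$ is real-analytic and satisfies the third-order equation at each $z_j$, with weight $b$ at $y$ and weight $h$ at the other points. If $\kappa\in(4,8)$ and $\eta$ is an $\SLE_\kappa$ from $y$ to $\infty$, then $(cK)^n\vec G$ is the density of $\E[\prod_j\nu_\eta(dz_j);\ \eta\text{ visits }z_1,\dots,z_n\text{ in this order}]$.
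\end{theorem}

Jokela, J\"arvinen and Kyt\"ol\"a \cite{JJK} predicted formulas for these functions. For irrational $\kappa$, their candidates were expressed as fused pure partition functions in \cite{KP}. The case of two points on one side is in \cite{Law}, and \cite{KKP} treats boundary visits of loop-erased random walk. Related heuristics appear in \cite{Zha26}.

\subsection{Discussions}

The argument of \cite{Cai} starts from the connectivity and derives an equation for it. We go in the other direction. The function $\wh Z$ gives a local martingale, and we show that it is uniformly integrable and compute its terminal value. The main input is a bound on $Z_\alpha$ that holds on the whole configuration space (Proposition~\ref{prop:bound}). To prove it, we use that the BPZ system has regular singularities, so that a bound can be checked on one cluster of colliding points at a time. A Liouville-type lemma then handles a single cluster. Rational values of $\kappa$ need no separate treatment.

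Several ingredients have precedents. The reduction of the BPZ equations to a first-order system appears in \cite{CHW}, and the local expansions are classical \cite{Del}. Lemma~\ref{lem:liouville} is a variant of the uniqueness theorems of \cite{FK,Pel}. The passage to third-order equations is Dub\'edat's fusion \cite{Dub}, and fused functions were constructed for irrational $\kappa$ in \cite{KP,Pel}. Proposition~\ref{prop:cascade} is a fused version of the cascade relation of \cite{Wu,FLPW}. The factor $\fn$ comes from the absence of a subleading term, as it does in \cite[Proposition 4.1]{Cai} through \cite{MW}.

We do not treat the FK-Ising lattice model. For $\kappa\le4$ and points on both sides of $y$, Theorem~\ref{thm:sle} concerns the function defined by \eqref{eq:recursion}; we do not study the ordered neighborhood probabilities themselves.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:fusion} contains the analysis of $Z_\alpha$ and of its fusion limits. Section~\ref{sec:cascade} proves the cascade relation and Theorem~\ref{thm:sle}. Section~\ref{sec:cle} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:small}. Section~\ref{sec:coulomb} proves Theorem~\ref{thm:explicit}, and Appendix~\ref{app:discrete} proves Theorem~\ref{thm:perc}.

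\section{Pure partition functions and fusion}\label{sec:fusion}

In this section $\kappa\in(0,8)$. We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on $\kappa$ and the pattern. We set $\N=\{0,1,\dots\}$ and
\[
h_s=sb+\frac{s(s-1)}\kappa,\qquad\text{so that}\quad h_0=0,\quad h_1=b,\quad h_2=h,\quad h_{s+2}-h_s=h+\frac{4s}\kappa>0.
\]

\subsection{Pure partition functions}\label{sec:ppf}

We use the following result of \cite{FLPW}, which completes work in \cite{FK,KP,Wu,Zha24,AHSY}. There are smooth positive functions $Z_\alpha$, continuous in $\kappa\in(0,8)$, with $Z_\emptyset=1$ and the following properties.
\begin{itemize}
\item[(PDE)] With all weights equal to $b$, $\big(\frac\kappa2\partial_j^2-2\cL_{-2}^{(j)}\big)Z_\alpha=0$ for every $j$. We call these the \emph{BPZ equations}.
\item[(COV)] $Z_\alpha(x)=\prod_i\varphi'(x_i)^b\,Z_\alpha(\varphi(x))$ for every M\"obius map $\varphi$ of $\hH$ that keeps the points finite. The labels are rotated if $\varphi$ rotates the order of the points.
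\item[(ASY)] As $x_j$ and $x_{j+1}$ merge, $(x_{j+1}-x_j)^{2b}Z_\alpha$ tends to $Z_{\alpha\setminus\{j,j+1\}}$ if $\{j,j+1\}\in\alpha$, and to $0$ otherwise.
\end{itemize}
For two links $e,e'$, label their endpoints $p_1,\dots,p_4$ cyclically so that $e=\{p_1,p_2\}$ and $e'=\{p_3,p_4\}$. Put
\[
\chi(e,e')=\frac{|x_{p_3}-x_{p_2}||x_{p_4}-x_{p_1}|}{|x_{p_3}-x_{p_1}||x_{p_4}-x_{p_2}|}\in(0,1).
\]
For a pattern with two links we have the classical formula (see \cite{Wu})
\begin{equation}\label{eq:N=2}
Z_{\{e,e'\}}=K\,|x_{p_2}-x_{p_1}|^{-2b}|x_{p_4}-x_{p_3}|^{-2b}\,\chi^{2/\kappa}\,{}_2F_1\big(\tfrac4\kappa,1-\tfrac4\kappa;\tfrac8\kappa;\chi\big).
\end{equation}

\subsection{Local expansions}

A \emph{chart} is a holomorphic map $(u,v)\mapsto x\in\C^m$ on a polydisc centered at a real point $(0,v_0)$, where $u=(u_1,\dots,u_k)$, with two properties. It takes values in $\X_m$ when $v$ is real and all $u_i>0$. Each difference $x_j-x_i$ is a nonvanishing function times a product of distinct coordinates of $u$.

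A function on $\X_m$ is \emph{regular} if, near the center of every chart, it is a finite sum of terms $u^a(\log u)^l\phi(u,v)$ with $a\in\C^k$, $l\in\N^k$ and $\phi$ holomorphic. Expanding $\phi$ gives a unique convergent series $\sum c_{a,l}(v)u^a(\log u)^l$. We use the following standard fact about such series in one variable. If $c_{a,l}\ne0$, then the sum is not $o(u^{\re a})$ as $u\downarrow0$; if also $l\ge1$, it is not $O(u^{\re a})$.

Sums and products of regular functions are regular. So are the \emph{monomials} $\prod_{i<j}(x_j-x_i)^{a_{ij}}$, and regular functions of a subset of the variables.

\begin{lemma}\label{lem:regular}
Every smooth solution $f$ of the BPZ equations on $\X_m$ is regular. It continues analytically along every path in $\mathfrak C_m=\{x\in\C^m:x_i\ne x_j\text{ for }i\neq j\}$.
\end{lemma}
\begin{proof}
For $J\subset\{1,\dots,m\}$, write $\partial_J=\prod_{j\in J}\partial_j$. The $j$th equation replaces $\partial_j^2$ by terms of lower order. By induction on the order, each derivative can be written as $\partial^kf=\sum_Jp_{k,J}\,\partial_Jf$, where $p_{k,J}$ is a homogeneous polynomial of degree $|k|-|J|$ in the quantities $(x_i-x_j)^{-1}$. Thus $(\partial_Jf)_J$ solves a linear first-order system with coefficients holomorphic on $\mathfrak C_m$. Hence $f$ is analytic, it continues along all paths, and its branches span a space of dimension at most $2^m$.

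In a chart, the monodromies around the hyperplanes $\{u_i=0\}$ commute. So $f$ is a finite sum of terms $u^a(\log u)^l\phi$, with $\phi$ single-valued and holomorphic off these hyperplanes. Each $\phi$ is a combination of branches of $f$ with coefficients of the form $u^{a'}(\log u)^{l'}$.

Now vary $t=u_i$, with the other coordinates of $u$ nonzero. The differences of the points vanish at most to first order at $t=0$. Hence $Y=(t^{|J|}\partial_Jf)_J$ satisfies $t\partial_tY=A\,Y$ with $A$ holomorphic at $t=0$, jointly in the other variables. In sectors, the branches of $f$ therefore grow at most like a power of $1/|t|$, locally uniformly. The Laurent coefficients of $\phi$ of sufficiently negative order in $u_i$ vanish on an open set, and so vanish identically. Thus $\phi$ is a holomorphic function divided by a monomial in $u$.
\end{proof}

Let $I$ be an interval of indices. We say that $I$ \emph{collapses} if $x_i=w+t\xi_i$ for $i\in I$ and $t\downarrow0$. Here $\xi\in\X_{|I|}$, and $w$ and the other points are distinct and suitably ordered. Estimates for a collapse are understood locally uniformly in these parameters.

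\begin{lemma}\label{lem:facet}
Let $f$ be regular and invariant under translations and dilations. If $f$ stays bounded as $I$ collapses, for each interval $I$ with $2\le|I|<m$, then $f$ is bounded on $\X_m$.
\end{lemma}
\begin{proof}
Given $x\in\X_m$, split $\{1,\dots,m\}$ at a largest gap $x_{i+1}-x_i$, and repeat within each part. This gives a nested family $\mathcal T$ of intervals of size at least two. Each $I\in\mathcal T$ has a splitting gap $d_I$. Normalize $x_1=0$ and the largest gap to be $1$. For each $I\in\mathcal T$ with parent $I'$, put $u_I=d_I/d_{I'}\in(0,1]$.

If $I$ is the smallest member of $\mathcal T$ containing $i<j$, then $x_j-x_i=d_I(1+P(u))$, where $P$ has nonnegative coefficients. Also $d_I$ is a product of distinct coordinates of $u$. So these coordinates give a chart at each point of the closed cube $[0,1]^{m-2}$.

Letting $u_I\downarrow0$, with the other coordinates fixed and positive, is a collapse of $I$. The hypothesis thus removes from the local expansion all terms with $\re a_I<0$, and all terms with $\re a_I=0$ and $l_I\ge1$. What remains is locally bounded. The cube is compact and there are finitely many families $\mathcal T$.
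\end{proof}

In the next two lemmas, $f$ is a complex-valued solution of the BPZ equations on $\X_m$. Write $x_j=w-\eps/2$ and $x_{j+1}=w+\eps/2$. We say that $f$ is \emph{small at $j$} if $f=o(\eps^{-2b})$ as $\eps\downarrow0$, for all fixed values of the other variables.

\begin{lemma}\label{lem:pair}
If $f$ is small at $j$, then $\eps^{-2/\kappa}f$ is holomorphic and even in $\eps$ near $\eps=0$.
\end{lemma}
\begin{proof}
The sum of the equations at $j$ and $j+1$ is
\[
\kappa\Big(\eps\partial_\eps-\frac2\kappa\Big)(\eps\partial_\eps+2b)f=-\eps^2\mathcal Rf.
\]
Here $\mathcal R$ differentiates only the other variables, and its coefficients are holomorphic and even in $\eps$. The indicial roots are $-2b<2/\kappa$. Insert the expansion from Lemma~\ref{lem:regular}. In each class of exponents modulo $2$, the lowest exponent must be a root, and it carries no logarithm because the roots are simple. The hypothesis excludes $-2b$. So all exponents lie in $2/\kappa+2\N$. The recursion for the coefficients meets no further root, and hence produces no logarithm.
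\end{proof}

\begin{lemma}\label{lem:liouville}
Let $V=\prod_{i<j}(x_j-x_i)$. If $f$ is small at every $j$, then $V^{-2/\kappa}f$ extends to an entire function on $\C^m$. In particular, if $f\not\equiv0$ is homogeneous of degree $a$, then $a\in h_m-mb+\N$.
\end{lemma}
\begin{proof}
The function $g=V^{-2/\kappa}f$ continues along all paths in the space of unordered configurations. The fundamental group of this space is generated by the half-twists $\eps\mapsto e^{i\pi}\eps$ of neighboring points. Each of them fixes $g$, by Lemma~\ref{lem:pair}. So $g$ is single-valued and symmetric on $\mathfrak C_m$.

By the same lemma, $g$ is holomorphic near some points of $\{x_1=x_2\}$. The part of this hyperplane away from the other diagonals is connected, so the principal part of $g$ vanishes along all of it. Symmetry and Hartogs' theorem show that $g$ is entire. Finally, $V^{2/\kappa}$ has degree $m(m-1)/\kappa=h_m-mb$.
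\end{proof}

\subsection{Collision estimates}

Let $s(I)$ be the number of links of $\alpha$ with exactly one endpoint in the interval $I$. When $s(I)\le1$, we define two functions. The function $Z^{\rm out}$ is the pure partition function obtained by erasing the links inside $I$; the remaining endpoint in $I$, if any, is placed at $w$. The function $Z^{\rm in}(\xi)$ is the pure partition function of the links that meet $I$. If $s(I)=1$, the outer endpoint is placed at $r$, and we take the limit $r\to\infty$ after multiplying by $r^{2b}$. By (COV), $Z^{\rm in}$ solves the BPZ equations in $\xi$, satisfies (ASY), and is homogeneous of degree $h_{s(I)}-|I|b$.

\begin{lemma}\label{lem:cluster}
Let $\alpha\in\LP_N$, $|I|<2N$, $s=s(I)$ and $d=h_s-|I|b$. As $I$ collapses:
\begin{enumerate}
\item[(a)] $Z_\alpha=O(t^d)$;
\item[(b)] if $s\le1$, then $Z_\alpha=t^d\big(Z^{\rm in}(\xi)Z^{\rm out}+O(t^\theta)\big)$ for some $\theta>0$.
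\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|I|$. The cases $|I|\le1$ are trivial. The case $|I|=2$ follows from (ASY) and Lemmas~\ref{lem:regular} and~\ref{lem:pair}. Let $|I|\ge3$, and expand
\[
Z_\alpha=\sum c_{a,l}\,t^a(\log t)^l,
\]
with coefficients analytic in $\xi$ and the other parameters. We make three observations.

First, for $j\in I$, the $j$th BPZ operator is $t^{-2}$ times the BPZ operator in $\xi$, plus an operator in the outer variables that is holomorphic at $t=0$. So if $\re a$ is minimal, each $c_{a,l}$ solves the BPZ equations in $\xi$.

Second, $Z_\alpha$ depends on $(t,\xi)$ only through $t\xi$. Hence
\begin{equation}\label{eq:euler}
\textstyle\sum_i\xi_i\partial_{\xi_i}c_{a,l}=a\,c_{a,l}+(l+1)\,c_{a,l+1}.
\end{equation}

Third, let $j,j+1\in I$ and $\eps=\xi_{j+1}-\xi_j$. Expand $Z_\alpha$ in a chart with $u=(t,\eps)$ and apply (ASY) for each small $t$. This shows that (ASY) holds coefficient by coefficient. That is, $\eps^{2b}c_{a,l}$ tends to the coefficient of $t^{a+2b}(\log t)^l$ in $Z_{\alpha\setminus\{j,j+1\}}$ if $\{j,j+1\}\in\alpha$, and to $0$ otherwise. Removing such a link keeps $s$ and replaces $d$ by $d+2b$.

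Suppose (a) fails. Then some nonzero term has $\re a<d$, or has $\re a=d$ and $l\ge1$. Choose one with $\re a$ minimal, and with $l$ maximal for this $a$. Then $c_{a,l}$ is a homogeneous solution of degree $a$. By the third observation and induction, it is small at every $j$. Lemma~\ref{lem:liouville} gives $a\in h_{|I|}-|I|b+\N$.

Since $h_s<h_{|I|}$ unless $s=|I|$, we must have $s=|I|$, $a=d$ and $l\ge1$. Then $I$ contains no link, so $c_{a,l-1}$ is also small at every $j$. Thus $c_{a,l}=CV^{2/\kappa}$ and $c_{a,l-1}=gV^{2/\kappa}$, with $C$ independent of $\xi$ and $g$ entire. Now \eqref{eq:euler} reads $\sum_i\xi_i\partial_ig=lC$. At $\xi=0$ this gives $C=0$, a contradiction.

For (b), let $\re a=d$ and consider $c_{a,0}-\mathbf 1_{a=d}\,Z^{\rm in}Z^{\rm out}$. By (a), it is a homogeneous solution of degree $a$. By the third observation and induction, it is small at every $j$. Since $s<|I|$, it vanishes by Lemma~\ref{lem:liouville}. The real parts of the exponents form a discrete set, which gives $\theta$.
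\end{proof}

Define the monomial
\[
B_\alpha=\prod_{\{i,j\}\in\alpha}|x_j-x_i|^{-2b}\prod_{\{e,e'\}\subset\alpha}\chi(e,e')^{2/\kappa}.
\]
For $I=\{p,\dots,q\}$ with $2\le|I|\le2N-2$, define, with cyclic indices,
\[
\rho_I=\frac{|x_q-x_p||x_{q+1}-x_{p-1}|}{|x_{q+1}-x_p||x_q-x_{p-1}|}.
\]

\begin{proposition}\label{prop:bound}
We have $Z_\alpha\lesssim B_\alpha$ on $\X_{2N}$. If $I$ is a union of links, then for some $\theta>0$,
\begin{equation}\label{eq:factor}
\big|Z_\alpha-Z_{\alpha|I}\,Z_{\alpha|I^c}\big|\lesssim\rho_I^\theta\,B_{\alpha|I}\,B_{\alpha|I^c}.
\end{equation}
\end{proposition}
\begin{proof}
As an interval $J$ collapses, $\chi(e,e')$ has order $t$ if both links leave $J$, and order $1$ otherwise. So $B_\alpha$ has order $t^{h_{s(J)}-|J|b}$. Lemmas~\ref{lem:cluster}(a) and~\ref{lem:facet}, applied to $Z_\alpha/B_\alpha$, give the first claim.

For \eqref{eq:factor}, apply Lemma~\ref{lem:facet} to $(Z_\alpha-Z_{\alpha|I}Z_{\alpha|I^c})/(\rho_I^\theta B_{\alpha|I}B_{\alpha|I^c})$. If $J$ is $I$ or $I^c$, then $\rho_I$ has order $t$, and we use Lemma~\ref{lem:cluster}(b). For every other $J$, $\rho_I$ has order $1$, and we use the first claim together with $B_\alpha\le B_{\alpha|I}B_{\alpha|I^c}$.
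\end{proof}

\subsection{Fusion}

A \emph{fused pattern} $\omega$ is a link pattern $\alpha$ together with disjoint pairs $\{j,j+1\}$, none of which is a link. We merge each pair into a \emph{double point}, of weight $h$. The other points are \emph{simple}, of weight $b$. The links then form a graph whose components are cycles and paths between simple points. Let $\eps_i$ be the gaps of the pairs, and put
\[
\wh Z_\omega=\lim_{\eps_i\downarrow0}\prod_i\eps_i^{-2/\kappa}Z_\alpha,\qquad \wh B_\omega=\lim_{\eps_i\downarrow0}\prod_i\eps_i^{-2/\kappa}B_\alpha .
\]
A partition $\pi\in\cP_n$ is a fused pattern with one cycle for each block, and this definition agrees with \eqref{eq:fused}.

\begin{proposition}\label{prop:fusion}
\begin{enumerate}
\item[(a)] The function $\prod_i\eps_i^{-2/\kappa}Z_\alpha$ extends holomorphically to a neighborhood of $\eps=0$, jointly in all variables. Hence $\wh Z_\omega$ is real-analytic, nonnegative and M\"obius covariant with the above weights.
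\item[(b)] With these weights, $\wh Z_\omega$ satisfies the second-order equation of {\rm(PDE)} at each simple point, and the third-order equation \eqref{eq:third} at each double point.
\item[(c)] $\wh Z_\omega\lesssim\wh B_\omega$. If an interval $I$ is a union of cycles and $I^c$ has at least two points, then \eqref{eq:factor} holds for the fused functions.
\item[(d)] Let a simple point $y$ be adjacent and linked to a double point $x$. Let $\omega'$ be obtained by deleting $y$ and this link, so that $x$ becomes simple. Then $|x-y|^h\wh Z_\omega\to K\wh Z_{\omega'}$ as $x$ and $y$ merge, locally uniformly.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), expand $Z_\alpha$ in the chart with $u=(\eps_i)$. By (ASY) and Lemma~\ref{lem:pair}, only powers in $2/\kappa+\N$ of each $\eps_i$ occur, without logarithms. Part (c) follows by passing to the limit in Proposition~\ref{prop:bound}.

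For (b), write $Z=\eps^{2/\kappa}(\Phi_0+\eps^2\Phi_2+\cdots)$ for a pair centered at $w$. In the equation at any other point, the limit $\eps\to0$ replaces the two weights $b$ by one weight $2b+2/\kappa=h$. This gives the second-order equations. For the third-order equation at $w$, fuse this pair last. The sum and the difference of its two equations give, at orders $\eps^{2/\kappa}$ and $\eps^{2/\kappa+1}$,
\[
2\kappa(h+2)\Phi_2+\frac\kappa4\partial_w^2\Phi_0=4\cL_{-2}\Phi_0,\qquad \kappa\,\partial_w\Phi_2=\cL_{-3}\Phi_0 .
\]
Differentiate the first identity in $w$, use $[\partial_w,\cL_{-2}]=\cL_{-3}$, and eliminate $\Phi_2$. The result is \eqref{eq:third}.

For (d), say $y<x$. Place the pair at $y+t$ and $y+t+t\eps_0$, and expand $Z_\alpha$ in the chart with $u=(t,\eps_0,(\eps_i))$, where the $\eps_i$ belong to the other pairs. As in (a), each $\eps$ occurs only with powers in $2/\kappa+\N$. By Lemma~\ref{lem:cluster}(b), the expansion in $t$ begins with $t^{-2b}Z^{\rm in}Z^{\rm out}$. By \eqref{eq:N=2}, $Z^{\rm in}\sim K\eps_0^{2/\kappa}$. Divide by $(t\eps_0)^{2/\kappa}\prod_i\eps_i^{2/\kappa}$ and set all $\eps$ to zero. This gives $\wh Z_\omega=t^{-h}(K\wh Z_{\omega'}+o(1))$.
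\end{proof}

\section{Cascade relation and SLE boundary Green's functions}\label{sec:cascade}

In this section $\omega$ consists of one path, from $y$ to $y'$, and some cycles. We assume that there are no cycles if $\kappa\le4$. Put
\[
R_\omega=|y-y'|^{2b}\wh Z_\omega .
\]
This function has weight $0$ at $y$ and $y'$, and we normally send $y'$ to $\infty$. In a simply connected domain $D$, we define $R_\omega(D)$ and $\wh Z_\pi(D)$ by covariance; the boundary will always be straight near the double points. For the complement of a curve, we take the product over components. The value is $0$ if some link joins points that are not on the boundary of a common component.

\subsection{A product bound}

Let $y'=\infty$. Denote the double points of the path by $x_{-l}<\dots<x_{-1}<y<x_1<\dots<x_k$. If there are any, planarity forces $y$ to be linked to $x_1$ or $x_{-1}$. We treat the first case, the other being its mirror image. Put
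\[
A=\prod_{j=2}^k(x_j-x_{j-1})^{-h},\qquad L=(x_1-x_{-1})^{-h}\prod_{j=2}^l(x_{-j+1}-x_{-j})^{-h},\qquad Q=\prod_{\{i,j\}}|x_j-x_i|^{-h}.
\]
Here $L=1$ if $l=0$, and the last product is over the links of the cycles.

\begin{lemma}\label{lem:product}
We have $R_\omega\lesssim(x_1-y)^{-h}ALQ$. If $y$ is linked to $y'$, then $R_\omega\lesssim Q$. For a pattern $\pi$ made of cycles only, $\wh Z_\pi\lesssim Q$. The same bounds hold with $\wh B$ in place of $\wh Z$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:fusion}(c) and Lemma~\ref{lem:facet}, it suffices to compare the orders of two monomials as an interval $I$ of finite points collapses. Let $\Delta(I)$ be the total weight in $I$. Let $s_1$ and $s_2$ be the numbers of path links and cycle links that leave $I$; note that $s_2$ is even. The exponent of $t$ in $\wh B_\omega$ is $h_{s_1+s_2}-\Delta(I)$. The exponent in the bound is $d+hs_2/2-\Delta(I)$, where
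\begin{itemize}
\item $d=0$ if $I$ misses the path;
\item $d=h$ if $I$ meets the path and $y\notin I$, in which case $s_1\ge2$ is even;
\item $d=b+h$ if $y,x_{-1}\in I$ and $x_1\notin I$, in which case $s_1\ge3$ is odd;
\item $d=b$ otherwise, in which case $y\in I$ and $s_1$ is odd.
\end{itemize}
Since $h_{s+2}\ge h_s+h$, in each case $h_{s_1+s_2}\ge d+hs_2/2$. Equality holds when $I$ contains all finite points, so the ratio of the two monomials is scale invariant.
\end{proof}

\subsection{The cascade relation}

We recall some facts about $\P^*_{x_1}$. It is $\SLE_\kappa$ weighted by the local martingale
\[
m_t=\Big(\frac{g_t'(x_1)}{|g_t(x_1)-W_t|}\Big)^h .
\]
By \cite{SW}, it is also $\SLE_\kappa(2)$ from $y$ to $x_1$ with force point $\infty$. By \cite{MS1}, the curve is continuous, ends at $x_1$ at a finite time $\tau$, and does not hit $(x_1,\infty)$. Almost surely it misses any other fixed boundary point, and for $\kappa\le4$ it meets $\R$ only at its endpoints.

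\begin{proposition}\label{prop:cascade}
Let $y'=\infty$, and let $\omega'$ be obtained from $\omega$ by deleting the link at $y$.
\begin{enumerate}
\item[(i)] If $y$ is linked to $y'$, then $R_\omega=\E[\wh Z_{\omega'}(\hH\setminus\eta)]$, where $\eta$ is an $\SLE_\kappa$ from $y$ to $\infty$.
\item[(ii)] If $y$ is linked to a double point $x_1$, then $R_\omega=K|x_1-y|^{-h}\,\E^*_{x_1}[R_{\omega'}(\hH\setminus\eta)]$. The path of $\omega'$ starts at the tip of $\eta$.
\end{enumerate}
\end{proposition}
\begin{proof}
We write the proof for (ii). For (i), which is trivial without cycles, the same proof applies with $m_t$, $A$, $L$ and $K$ replaced by $1$ and with $\tau=\infty$. Let $T\le\tau$ be the first time at which a double point is hit or swallowed; it is finite. Let $\hH_t$ be the unbounded component of $\hH\setminus\eta[0,t]$. For $t<T$, put
\[
N_t=m_t^{-1}R_\omega(\hH_t)=m_t^{-1}\prod_ig_t'(x_i)^h\cdot R_\omega\big(W_t;g_t(x)\big),
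\]
with the product over all double points. By Proposition~\ref{prop:fusion}(b) and It\^o's formula, $m_tN_t$ is a local martingale for $\SLE_\kappa$. So $N$ is a nonnegative local martingale under $\P_{x_1}^*$.

\smallskip
\emph{Step 1: domination.} Lemma~\ref{lem:product} gives $N_t\lesssim A_tL_tQ_t$. Here $A_t,L_t,Q_t$ are $A,L,Q$ evaluated at $g_t(x)$ and multiplied by the factors $g_t'(x_i)^h$ for, respectively, $2\le i\le k$, $-l\le i\le-1$, and $x_i$ on a cycle. With $X_i=g_t(x_i)-W_t$, we have
\[
\partial_t\log g_t'(x_i)=-\frac2{X_i^2},\qquad \partial_t\log|g_t(x_i)-g_t(x_j)|=-\frac2{X_iX_j}.
\]
Since $0<X_{j-1}<X_j$ for $2\le j\le k$, the process $A_t$ is nondecreasing. The quantity
\[
q_t(i,j)=\big(g_t'(x_i)g_t'(x_j)\big)^{h/2}|g_t(x_i)-g_t(x_j)|^{-h}
\]
is nonincreasing, because its logarithmic derivative is $-h(X_i^{-1}-X_j^{-1})^2$. Now $Q_t$ is a product of such factors, and for $l\ge1$,
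\[
L_t=\frac{(g_t'(x_{-1})g_t'(x_{-l}))^{h/2}}{(g_t(x_1)-g_t(x_{-1}))^h}\prod_{j=2}^lq_t(-j+1,-j).
\]
So $Q_t$ and $L_t$ are nonincreasing. Hence $\sup_{t<T}N_t\le CA_\tau$ with $C$ deterministic. Also $A_\tau<\infty$ almost surely, since $x_2,\dots,x_k$ are not swallowed.

\smallskip
\emph{Step 2: the limit at $T$.} Let $I$ be the set of double points other than $x_1$ that are swallowed at time $T$. If $I=\emptyset$, then $T=\tau$, and Proposition~\ref{prop:fusion}(d) gives
\begin{equation}\label{eq:terminal}
N_{T-}=KR_{\omega'}(\hH\setminus\eta).
\end{equation}

Otherwise $I$ is an interval on the boundary of one bounded component $D$ of $\hH\setminus\eta[0,T]$. For $i\in I$, we have $X_i\to0$ and $g_t'(x_i)\to0$ as $t\uparrow T$. If $I$ meets the path, then it contains $x_{-1}$, and $L_t\to0$. If $I$ contains part, but not all, of a cycle, then one factor of $Q_t$ tends to $0$. In both cases \eqref{eq:terminal} holds with both sides equal to zero.

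It remains to consider the case where $I$ is a union of cycles. Seen from a point of $D$, the domains $\hH_t$ converge to $D$ in the Carath\'eodory sense. Hence $\wh Z_{\omega|I}(\hH_t)\to\wh Z_{\omega|I}(D)$. The marked points outside $I$, including the tip and $\infty$, lie on one boundary arc of $\hH_t$. The harmonic measure of this arc is at most that of $\eta[t,T]$ in $D$, which tends to $0$. So the cross-ratio $\rho_I$, computed in $\hH_t$, tends to $0$.

Let $N'$ be the process associated with $\omega|I^c$. By Proposition~\ref{prop:fusion}(c) and Lemma~\ref{lem:product},
\[
\big|N_t-\wh Z_{\omega|I}(\hH_t)N'_t\big|\lesssim\rho_I^\theta A_tL_tQ_t\to0 .
\]
Therefore
\begin{equation}\label{eq:terminal2}
N_{T-}=\wh Z_{\omega|I}(D)\,N'_{T-}.
\end{equation}

\smallskip
\emph{Step 3: $A_\tau$ is integrable.} Let $\omega_k$ be the pattern consisting only of the path $y,x_1,\dots,x_k,\infty$. We show by induction on $k$ that $R_{\omega_k}\ge K^k(x_1-y)^{-h}A$ and that $\E^*_{x_1}[A_\tau]<\infty$. For $\omega_k$ we always have $I=\emptyset$. Thus \eqref{eq:terminal} and the induction hypothesis (or $R_{\omega_0}=1$) give $N_{T-}\ge K^kA_\tau$. By Fatou's lemma,
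\[
(x_1-y)^hR_{\omega_k}=N_0\ge K^k\,\E_{x_1}^*[A_\tau]\ge K^kA_0 .
\]
This proves both claims. The variable $A_\tau$ is the same for $\omega$ as for $\omega_k$.

\smallskip
\emph{Step 4: conclusion.} By Steps 1 and 3, $N_0=\E_{x_1}^*[N_{T-}]$. We show, by induction on the number of cycles, that $N_{T-}$ is the conditional expectation of $KR_{\omega'}(\hH\setminus\eta)$ given $\eta[0,T]$. Only the case \eqref{eq:terminal2} needs an argument. If $T=\tau$, apply \eqref{eq:terminal} to $N'$. If $T<\tau$, apply the Markov property and the induction hypothesis to $\omega|I^c$ in $\hH_T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sle}}

Let $\kappa\in(4,8)$, and let $\eta$ be an $\SLE_\kappa$ from $y$ to $\infty$. By \cite{Law} and \cite[Theorem 6.17]{Zha22}, $\nu_\eta$ exists, has no atoms, and satisfies
\[
\E[\nu_\eta(dx)]=\hat c\,|x-y|^{-h}dx,\qquad \hat c=\lim_{r\to0}r^{-h}\,\P[\eta\text{ hits }(y+1-r,y+1+r)].
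\]
For $y=0$ and $0<x<x'$, the probability of hitting $[x,x']$ is \cite{RS}
\[
\frac{\Gamma(\frac4\kappa)}{\Gamma(\frac8\kappa-1)\Gamma(1-\frac4\kappa)}\int_0^{1-x/x'}s^{h-1}(1-s)^{-4/\kappa}ds .
\]
Hence
\begin{equation}\label{eq:chat}
\hat c=\frac{2^h\,\Gamma(\frac4\kappa)}{\Gamma(\frac8\kappa)\Gamma(1-\frac4\kappa)}=cK.
\end{equation}
Minkowski content transforms with the factor $|\varphi'|^{1-h}$, so the densities of its moment measures have weight $h$. Let $\tau_x$ be the time at which $x$ is hit or swallowed. The next lemma is standard, and we include the short proof.

\begin{lemma}\label{lem:palm}
Under $\nu_\eta(dx)\P(d\eta)$, the pair $(x,\eta[0,\tau_x])$ has law $\hat c\,|x-y|^{-h}dx\,\P_x^*$. Given this pair, the rest of $\eta$ is an $\SLE_\kappa$ in $\hH_{\tau_x}$.
\end{lemma}
\begin{proof}
Let $J$ be a compact interval not containing $y$, and let $E$ be an event determined by $\eta[0,t]$. The Markov property and the one-point formula give
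\[
\E\big[\mathbf 1_E\,\nu_\eta\{x\in J:t<\tau_x\}\big]=\hat c\int_J\E[\mathbf 1_{E,\,t<\tau_x}\,m_t(x)]\,dx=\hat c\int_J|x-y|^{-h}\,\P_x^*[E,\,t<\tau]\,dx,
\]
where $m_t(x)$ is $m_t$ with $x_1=x$. These sets form a $\pi$-system that generates the $\sigma$-field of $(x,\eta[0,\tau_x])$, which proves the first claim.

The process $t\mapsto\nu_\eta\{x\in J:\tau_x\le t\}$ is continuous, increasing and adapted. Write the integral against $\nu_\eta$ as an integral over the values $s$ of this process, and apply the strong Markov property at the time it first exceeds $s$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sle}]
Let $\omega$ be the path $y,z_1,\dots,z_n,\infty$. By Proposition~\ref{prop:cascade}(ii), $K^{-n}R_\omega$ satisfies the recursion \eqref{eq:recursion}, with the same initial value. So $\vec G=K^{-n}R_\omega$, and the equations follow from Proposition~\ref{prop:fusion}. By Lemma~\ref{lem:palm}, the ordered moment measure satisfies \eqref{eq:recursion} with an extra factor $\hat c=cK$ at each step.
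\end{proof}

\section{Identification of the CLE connectivities}\label{sec:cle}

In this section $\kappa\in(4,8)$. We first treat CLE with one wired arc. We then explore a free CLE up to the first marked point, which creates such an arc.

\subsection{CLE with a wired arc}

For $y'<y$, let $\P_{y',y}$ be the following law. Sample an $\SLE_\kappa$ curve $\eta$ from $y$ to $y'$. Then sample an independent $\CLE_\kappa$ in each component of $\hH\setminus\eta$ that has a boundary arc in $\R\setminus[y',y]$.

Let $\omega$ be a path from $y$ to $y'$ together with cycles, with all double points in $(y,\infty)$. Define the measure $F_\omega$ under $\P_{y',y}$ as in \eqref{eq:defG}, using $\nu_\eta$ for the points of the path and distinct loops for the cycles.

\begin{lemma}\label{lem:wired}
Suppose Theorem~\ref{thm:main} holds for fewer than $n$ points. If $\omega$ has $k<n$ double points and $p$ cycles, then $F_\omega$ has density $c^k\fn^pR_\omega$.
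\end{lemma}
\begin{proof}
We use induction on the number of double points of the path. If there are none, condition on $\eta$ and apply Theorem~\ref{thm:main} in each component. Then use Proposition~\ref{prop:cascade}(i).

Otherwise, apply Lemma~\ref{lem:palm} at the first double point of the path, after a M\"obius map sending $y'$ to $\infty$. The components already cut off carry independent CLEs, to which Theorem~\ref{thm:main} applies. The induction hypothesis applies in the remaining domain. The result is the expectation in Proposition~\ref{prop:cascade}(ii), multiplied by $\hat c\,c^{k-1}\fn^p$ and by the one-point factor. Since $\hat c=cK$, the claim follows.
\end{proof}

We now recall the exploration of CLE, with loops oriented counterclockwise. For $a\in\R$, there is an $\SLE_\kappa(\kappa-6)$ curve $\gamma$ from $a$ to $\infty$, with force point $a^-$, coupled with the CLE. Write $W_t$ for its driving function, $O_t\le W_t$ for the force point process, and $\cK_t$ for its hull. The following facts are part of the construction of $\CLE_\kappa$; see \cite{She}, with continuity and reversibility supplied by \cite{MS1,MS3}, and the accounts in \cite[Section 2]{MW} and \cite[Section 2]{GMQ}.
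\begin{itemize}
\item[(E1)] Each excursion of $W-O$ traces an arc of one loop. A loop that touches both $(-\infty,a)$ and $(a,\infty)$ is traced in one excursion, starting at its rightmost point in $(-\infty,a)$. Its points in $(a,\infty)$ are visited in increasing order, and $\gamma$ visits no points of $(a,\infty)$ other than those of such loops. Every point of $(a,\infty)$ is swallowed in finite time.
\item[(E2)] Let $T$ be a stopping time with $O_T<W_T$. Given $\gamma[0,T]$, the map $g_T$ sends the rest of the current loop, and the other loops touching $\R$ to the right of $\cK_T$, to the corresponding objects under $\P_{O_T,W_T}$.
\end{itemize}
In particular, the measures $\nu_\ell$ inherit from $\SLE_\kappa$ the absence of atoms. The second claim of Lemma~\ref{lem:palm} also holds for $\gamma$, with the same proof and with (E2) as the Markov property.

\subsection{The weight of a loop}

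Take $a=0$. For a point $x>0$ hit by $\gamma$, let $Y_x=W_{\tau_x}-O_{\tau_x}$ be the length of the wired arc at that time.

\begin{lemma}\label{lem:constant}
On $(0,\infty)$, we have $\E[Y_x^h\,\nu_\gamma(dx)]=c\,\fn\,dx$.
\end{lemma}
\begin{proof}
Put $z_t=(W_t-O_t)/(g_t(x)-O_t)\in[0,1)$ for $t<\tau_x$. By It\^o's formula, $g_t'(x)^h\phi(z_t)$ has no drift on $\{W>O\}$ when
\begin{equation}\label{eq:ode}
\frac\kappa2\phi''+\Big(\frac{\kappa-4}z-\frac2{1-z}\Big)\phi'-\frac{2h}{(1-z)^2}\phi=0 .
\end{equation}
The exponents of this equation are $0,h$ at $z=0$ and $-h,4/\kappa$ at $z=1$. The solution that is analytic at $0$ is
\[
\phi_0(z)=(1-z)^{-h}\,{}_2F_1\big(-2h,1-\tfrac4\kappa;1-h;z\big).
\]
As $z\to1$,
\[
(1-z)^h\phi_0(z)\to\phi_*=\frac{\Gamma(2-\frac8\kappa)\Gamma(\frac{12}\kappa-1)}{\Gamma(\frac8\kappa)\Gamma(1-\frac4\kappa)}.
\]
The process $(W-O)/\sqrt\kappa$ is a Bessel process of dimension $3-8/\kappa>1$. So $W$ and $O$ are semimartingales with absolutely continuous drifts. Since $\phi_0$ is smooth at $0$, the process $g_t'(x)^h\phi_0(z_t)$ is a local martingale also across the times when $W=O$.

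Next consider a single excursion, that is, an $\SLE_\kappa$ curve $\eta$ from $W$ to $O$. Let $\omega$ be the path $W,x,x',O$, and put
\[
\psi(z)=K^{-2}\lim_{x'\to\infty}(x')^{2h}R_\omega,\qquad z=\frac{W-O}{x-O}.
\]
Thus $\infty$ is treated as a second double point. The function $R$ of the path $W,\infty,O$ is $K(W-O)^h$, by \eqref{eq:N=2}. Lemma~\ref{lem:palm} and Proposition~\ref{prop:cascade}(ii) therefore give
\begin{equation}\label{eq:excursion}
\E[Y_x^h\,\nu_\eta(dx)]=\hat c\,\psi(z)\,dx .
\end{equation}
By Proposition~\ref{prop:fusion}, $\psi$ solves \eqref{eq:ode}, it is $O(z^h)$ at $0$, and $(1-z)^h\psi\to1$ at $1$. Hence $\phi_1=\phi_0-\phi_*\psi$ is a bounded solution with $\phi_1(0)=1$ and $\phi_1(1)=0$.

Fix $\delta>0$ and put $S_0=0$. For $k\ge1$, let $T_k$ be the first time after $S_{k-1}$ with $W-O=\delta$. Let $S_k$ be the next time with $W=O$. For $x>\delta$, put $p_k=\E[g_{S_k}'(x)^h;\,S_k<\tau_x]$. Then $p_0=1$, and $p_k\to0$ because $\tau_x<\infty$ and $S_k\to\infty$.

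Since $g_t(x)-O_t\ge x$, we have $z_t\le\delta/x<1$ on $[S_{k-1},T_k]$. So $x$ is not swallowed during this interval, and $\phi_0(z_t)$ is bounded on it. Optional stopping on $[S_{k-1},T_k]$ with $\phi_0$, and on $[T_k,S_k]$ with $\phi_1$, gives
\[
p_{k-1}=\E[g_{T_k}'(x)^h\phi_0(z_{T_k});\,T_k<\tau_x],\qquad p_k=\E[g_{T_k}'(x)^h\phi_1(z_{T_k});\,T_k<\tau_x].
\]
All points of $(\delta,\infty)$ on $\gamma$ are visited during the intervals $[T_k,S_k]$. By \eqref{eq:excursion}, the density we seek is
\[
\hat c\sum_{k\ge1}\E[g_{T_k}'(x)^h\psi(z_{T_k});\,T_k<\tau_x]=\frac{\hat c}{\phi_*}\sum_{k\ge1}(p_{k-1}-p_k)=\frac{cK}{\phi_*}.
\]
Finally, the reflection formula gives
\[
\frac K{\phi_*}=\frac{\Gamma(\frac4\kappa)\Gamma(1-\frac4\kappa)}{\Gamma(\frac8\kappa-1)\Gamma(2-\frac8\kappa)}=-\frac{\sin(8\pi/\kappa)}{\sin(4\pi/\kappa)}=\fn .\qedhere
\]
\end{proof}

By scaling, the measure $\E[Y_x^h\nu_\gamma(dx)]$ makes $x$ and $\diam\cK_{\tau_x}/x$ independent. So there is a distribution function $P$ on $(0,\infty)$ such that, for the exploration started at any $a$,
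\begin{equation}\label{eq:scaling}
\E\big[Y_x^h\,\mathbf 1_{\diam\cK_{\tau_x}\le r}\,\nu_\gamma(dx)\big]=c\,\fn\,P\Big(\frac r{x-a}\Big)dx,\qquad x>a.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:small}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$; the hypothesis is empty for $n=2$. Let $\mathsf m$ be the measure on triples (CLE, $(\ell_B)$, $x$) whose $x$-marginal is \eqref{eq:defG}. Let $\ell$ be the loop assigned to the block of $1$. Fix a continuous $f\ge0$ with compact support in $\X_n$, and a small $r>0$.

For $\delta=2^{-j}$, let $a=\delta\lfloor x_1/\delta\rfloor$. Let $E_j$ be the event that $\ell$ touches $(-\infty,a)$, and that its arc from its rightmost point in $(-\infty,a)$ to its first visit to $x_1$ has diameter at most $r$.

We claim that $\mathbf 1_{E_j}\to1$ almost everywhere for $\mathsf m$. Parametrize $\ell$ starting from its leftmost real point. The time of the first visit to a point of $\ell\cap\R$ is then an increasing function of that point. Apart from countably many exceptions, each point of $\ell\cap\R$ is thus a limit from the left of other such points, and this function is left-continuous at it. Since $\nu_\ell$ has no atoms and $\ell$ is continuous, the claim follows.

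Now run the exploration $\gamma$ from a grid point $a$. By (E1), for $x_1\in(a,a+\delta)$, the event $E_j$ says that $\gamma$ visits $x_1$ while tracing $\ell$, and that $\diam\cK_{\tau_{x_1}}\le r$. Let $\omega$ be obtained from $\pi$ by splitting the first point into two simple points $y'<y$. It has $n-1$ double points and $|\pi|-1$ cycles. Write $g,O,W$ for the values at time $\tau_{x_1}$. By (E2) and Lemma~\ref{lem:wired},
\[
\mathsf m[f\mathbf 1_{E_j}]=c^{n-1}\fn^{|\pi|-1}\sum_a\E\int_{(a,a+\delta)}\nu_\gamma(dx_1)\,\mathbf 1_{\diam\cK_{\tau_{x_1}}\le r}\int f(x)\,R_\omega(\hH_{\tau_{x_1}})\,dx_2\cdots dx_n .
\]

When the hull has diameter at most $r$, the points $O$ and $W$ are within $O(r)$ of $x_1$. Also $g(x_i)=x_i+O(r)$ and $g'(x_i)=1+O(r)$ for $i\ge2$, uniformly on the support of $f$. Since $2b+2/\kappa=h$, Proposition~\ref{prop:fusion}(a) gives
\[
R_\omega(\hH_{\tau_{x_1}})=(W-O)^h\big(\wh Z_\pi(x)+O(r)\big).
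\]
We apply \eqref{eq:scaling} and note that $P(r/(x_1-a))\ge P(r/\delta)\to1$. It follows that both the $\liminf$ and the $\limsup$ of $\mathsf m[f\mathbf 1_{E_j}]$ equal
\[
c^n\fn^{|\pi|}\int f\,\wh Z_\pi\,dx+O(r).
\]
By Fatou's lemma, $\mathsf m[f]$ is at most the $\liminf$, and it is trivially at least the $\limsup$. Let $r\to0$ to conclude.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Formula \eqref{eq:N=2} gives $\wh Z_{(12)}=K|x_2-x_1|^{-2h}$. The properties of $\psi$ found in the proof of Lemma~\ref{lem:constant} determine it:
\[
\psi(z)=\Lambda\,z^h(1-z)^{-h}\,{}_2F_1\big(-h,\tfrac4\kappa;\tfrac8\kappa;z\big),\qquad \Lambda=\frac{\Gamma(\frac4\kappa)\Gamma(\frac{16}\kappa-1)}{\Gamma(\frac8\kappa)\Gamma(\frac{12}\kappa-1)}.
\]
Fusing $O$ and $W$ gives $\wh Z_{(123)}=K^2\Lambda\prod_{i<j}|x_j-x_i|^{-h}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Coulomb gas integrals}\label{sec:coulomb}

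Let $\beta\in\LP_n$ have links $\{a_r<b_r\}$, with $a_1<\dots<a_n$. For $\kappa>4$ and $y\in\X_{2n}$, put
\[
\mathcal F_\beta(y)=C(\kappa)^n\int\prod_{i<j}(y_j-y_i)^{2/\kappa}\prod_{r<s}(u_s-u_r)^{8/\kappa}\prod_{i,r}(u_r-y_i)^{-4/\kappa}\,du,\qquad C(\kappa)=\frac{\fn\,\Gamma(2-\frac8\kappa)}{\Gamma(1-\frac4\kappa)^2}.
\]
The variable $u_r$ runs from $y_{a_r}$ to $y_{b_r}$, along disjoint arcs in $\hH$. The branch is the one that is positive when each $u_r$ lies in $(y_{a_r},y_{a_r+1})$; see \cite{FPW}. By \cite{FLPW}, for $\kappa\in(4,8)$,
\begin{equation}\label{eq:meander}
\mathcal F_\beta=\sum_{\alpha\in\LP_n}\cM(\alpha,\beta)Z_\alpha .
\end{equation}
The branch in \eqref{eq:J} is the limit of this branch, for $\beta=\alpha(\sigma)$, as $y_{2i-1},y_{2i}\to x_i$.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Part (a) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:fusion}(b).

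For (b), note that $\det\cM$ is a nonzero polynomial in $\fn$, since the diagonal entries have strictly the highest degree. Fix $x\in\X_n$ and put
\[
\Phi(\kappa,\eps)=\prod_i\eps_i^{-2/\kappa}\sum_\beta\cM^{-1}(\alpha(\pi),\beta)\,\mathcal F_\beta(x_1,x_1+\eps_1,\dots,x_n,x_n+\eps_n).
\]
Let $U$ be a connected complex neighborhood of $(4,\infty)$ on which $\re(4/\kappa)<1$. Let $\mathbb D$ be a polydisc about $0$ whose radius is less than half the smallest gap of $x$. By deforming the arcs, we see that $\det\cM\cdot\Phi$ is holomorphic in $\kappa\in U$ and in $\eps$ on the universal cover of $\mathbb D\cap\{\prod_i\eps_i\ne0\}$.

Let $\kappa\in(4,8)$ with $\det\cM\ne0$. By \eqref{eq:meander} and Proposition~\ref{prop:fusion}(a), $\Phi$ is single-valued in $\eps$ and has no negative Laurent coefficients. These two conditions are analytic in $\kappa$, so they persist on $U$. Thus $\Phi$ is meromorphic in $\kappa\in U$ and holomorphic in $\eps\in\mathbb D$.

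Let $\kappa_0\in(4,8)$ be a zero of $\det\cM$. The coefficients of the polar part of $\Phi$ at $\kappa_0$ are holomorphic in $\eps$. They vanish for positive $\eps$, because $Z_{\alpha(\pi)}$ is continuous in $\kappa$. So they vanish identically. It follows that $\Phi(\kappa,0)$ has no pole in $(4,8)$ and equals $\wh Z_\pi(x)$ on that interval.

Finally let $\kappa>8$ with $\det\cM\neq0$, and compute $\Phi(\kappa,0)$ by letting $\eps\downarrow0$. Choose arcs that leave $\R$ non-tangentially. Near an endpoint, the integrand is then dominated by the power $-8/\kappa>-1$ of the distance to it. If $\beta$ has a link $\{2i-1,2i\}$, the corresponding integral is $O(\eps_i^{1-8/\kappa})$, so the term tends to $0$. The remaining patterns are exactly $\beta=\alpha(\sigma)$ with $\sigma\in\cP_n$. For these, dominated convergence gives $\prod_i\eps_i^{-2/\kappa}\mathcal F_\beta\to C(\kappa)^nJ_\sigma$. Hence $\Phi(\kappa,0)$ is the right side of \eqref{eq:CG} for $\kappa>8$.
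\end{proof}

\appendix
\section{Discrete convergence}\label{app:discrete}

We prove Theorem~\ref{thm:perc} by comparing points with short open arcs. The comparison is the usual one-arm coupling; see \cite{GPS,Con,Cam}, and \cite[Appendix B]{Cai} for $n=4$.

Fix $r$ smaller than half the smallest gap of $x$, and let $\eps\ll r$. Let $S_i$ be either the vertex $x_i^\delta$, or the set of boundary vertices in $[x_i,x_i+\eps]$, declared open. We use the superscripts ``pt'' and ``arc'' for these two choices. Let $\mathcal A_i$ be the event that an open path joins $S_i$ to distance $r$ from $x_i^\delta$. These events are independent. Since $\pi$ has no singletons, $\mathcal C_\pi$ implies all of them. We use three known limits as $\delta\to0$.
\begin{itemize}
\item $\P^\delta[\mathcal A_i^{\rm pt}]=(C_1+o(1))(\delta/r)^{1/3}$, by \cite[Theorem 1.1]{DGLZ}.
\item $\P^\delta[\mathcal A_i^{\rm arc}]\to p(\eps)$, where $p(\eps)\sim C_2(\eps/r)^{1/3}$ as $\eps\to0$, by the Cardy--Smirnov formula \cite{Smi}.
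\item $\P^\delta[\mathcal C_\pi^{\rm arc}]\to Z_{\alpha(\pi)}(x_1,x_1+\eps,\dots,x_n,x_n+\eps)$, by \cite[Theorem B.1]{LPW}. To pass from bounded domains to $\hH$, truncate to a large half-disc and use the RSW estimates.
\end{itemize}

We claim that for some $\theta>0$ and all small $\delta$,
\begin{equation}\label{eq:coupling}
\frac{\P^\delta[\mathcal C_\pi^{\rm pt}]}{\prod_i\P^\delta[\mathcal A_i^{\rm pt}]}=\frac{\P^\delta[\mathcal C_\pi^{\rm arc}]}{\prod_i\P^\delta[\mathcal A_i^{\rm arc}]}+O(\eps^\theta).
\end{equation}
Near each $x_i$, couple three configurations: an unconditioned one $\zeta$, and the two conditioned on $\mathcal A_i^{\rm pt}$ and on $\mathcal A_i^{\rm arc}$. Reveal the vertices one at a time, using the same uniform variable for all three. By Harris' inequality, both conditioned configurations dominate $\zeta$.

First reveal the half-disc of radius $2\eps$. Then reveal the closed clusters of $\zeta$ attached to it, their neighbors, and all vertices that these enclose. By RSW, with probability $1-O(\eps^\theta)$ the revealed set stays within distance $r/2$. It is then bounded by a half-circuit that is open in all three configurations.

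In each conditioned configuration, $S_i$ is joined to this half-circuit. The unrevealed vertices have the law of percolation conditioned to join the half-circuit to distance $r$. This law is the same for both, so we take these vertices to be equal. We also use the same configuration away from the $n$ half-discs. If the coupling succeeds for every $i$, the two induced partitions agree. This proves \eqref{eq:coupling}.

Let $\delta\to0$ and then $\eps\to0$ in \eqref{eq:coupling}. Since $2/\kappa=1/3$, the definition \eqref{eq:fused} gives Theorem~\ref{thm:perc} with $C=C_1/C_2$.\qed

\end{document}
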